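\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{pali}{Pali's theorem}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\title{A first-order proof of Pali's obstruction\\
to deforming K\"ahler--Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pali proved that, in a smooth family of compact K\"ahler--Ricci solitons, the
harmonic part $A$ of the variation of the complex structure satisfies two
quadratic integral conditions. His proof uses second variations of Perelman's
functionals. We obtain both conditions by differentiating once the statement
that the soliton vector field is holomorphic. This shows that $A$ is invariant
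under the Killing field $J\nabla f$, and that the integrand of Pali's
functional vanishes pointwise. We also show that Pali's obstruction is
equivalent to this invariance.
\end{abstract}

\section{Introduction}

Let $X$ be a compact connected manifold of real dimension $2n$. A
\emph{K\"ahler--Ricci soliton} on $X$ is a K\"ahler structure $(J,g,\omega)$
such that
\begin{equation}\label{sol}
\Ric+\nabla^2f=g
\end{equation}
for a real function $f$. We normalise $f$ so that $\Omega=e^{-f}dV_g$ has total
mass one. Then $\Omega$ is the normalised volume form with Chern--Ricci form
$\omega$. Put
\[
F=f-\int_Xf\,\Omega,\qquad V=\nabla f,\qquad \xi=J\nabla f .
\]
We identify $T_X$-valued $(0,1)$-forms with endomorphisms of $T_X$ that
anticommute with $J$. Complex scalars act on them by
$(a+ib)\times_JA=aA+bJA$. For endomorphisms $A,B$ we write
\[
\langle A,B\rangle=\tr(AB^{T}),\qquad (A,B)=\int_X\langle A,B\rangle\,\Omega .
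\]
Let $\cH$ be the space of $T_X$-valued $(0,1)$-forms that are
$\dbar$-harmonic with respect to $g$ and $\Omega$. For $A\in\cH$ and a complex
function $u$, set
\[
\varphi_A(u)=2\operatorname{Re}u\,\langle\nabla^2f,A^2\rangle
-\langle\nabla_\xi A,\;i\bar u\times_JA\rangle .
\]
Pali's functional is
\[
\Phi_A(u)=\int_X\varphi_A(u)\,\Omega,\qquad
u\in\Lambda:=\overline{-\dv^\Omega H^0(X,T^{1,0}_X)},
\]
where $\dv^\Omega W=L_W\Omega/\Omega$ and the bar is complex conjugation.

\begin{pali}[{\cite[Theorem 1]{P}}]
Let $(J_t,\omega)_{|t|<\varepsilon}$ be a smooth family of K\"ahler--Ricci
solitons with $J_0=J$, and let $A\in\cH$ be the harmonic part of $\dot J_0$.
Then $\int_X|A|^2F\,\Omega=0$ and $\Phi_A=0$.
\end{pali}

\subsection*{Previous work}

The only proof of this theorem that I know is the original one. The first
conclusion is part of the main theorem of \cite{P2}, on the second variation of
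Perelman's $\mathcal W$-functional. The same integral appears in the stability
formula of Hall and Murphy \cite{HM}. For the second conclusion, Pali \cite{P}
computes the Hessian of Perelman's map $H$, expands the integrability equation
to second order, and projects the result onto the kernel of a fourth-order
elliptic operator. This relies on several further results of \cite{P2}.

The importance of deformations that preserve the soliton vector field is well
known. Podest\`a and Spiro \cite{PS} study torus-equivariant deformations, and
Inoue \cite{I} builds the moduli space of solitons from them. Tian, Zhang and
Zhu \cite{TZZ} identify the kernel of the second variation of Perelman's entropy
on $\cH$ with the directions in which the soliton field lifts to the Kuranishi
deformation. None of these results is used below.

\subsection*{What is new}

The main contribution is a short proof of the following statement. Parts (b)
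and (c) contain Pali's theorem.

\begin{theorem}\label{main}
Let $(J_t,g_t)_{|t|<\varepsilon}$ be a smooth family of K\"ahler--Ricci
solitons with $(J_0,g_0)=(J,g)$, and let $A\in\cH$ be the harmonic part of
$\dot J_0$. Then
\begin{enumerate}
\item[\rm(a)] $L_\xi A=0$;
\item[\rm(b)] $\int_X|A|^2F\,\Omega=0$;
\item[\rm(c)] $\varphi_A(u)=0$ at every point of $X$, for every complex
function $u$.
\end{enumerate}
\end{theorem}

The key observation is that each of Pali's quadratic expressions pairs $A$ with
a Lie derivative of $A$, along $V$ in one case and along $\xi$ in the other. One
differentiation in $t$ shows that both Lie derivatives are $\dbar$-exact. The
proof needs no second derivative in $t$, no variation formula for a curvature or
a functional, and no gauge fixing.

The same observation determines exactly what the obstruction detects.

\begin{theorem}\label{converse}
On any compact K\"ahler--Ricci soliton we have $F\in\Lambda$, and for every
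$A\in\cH$
\[
\Phi_A(F)=-\int_X|L_\xi A|^2\,\Omega,\qquad
\int_X|A|^2F\,\Omega=(L_\xi A,JA).
\]
Moreover, $\Phi_A=0$ if and only if $L_\xi A=0$. In particular, Pali's second
condition defines a complex linear subspace of $\cH$, and it implies his first
condition.
\end{theorem}

To my knowledge, the proof of Theorem~\ref{main}, the pointwise statement (c),
and the formula for $\Phi_A(F)$ with the resulting equivalence are new. I do not
claim novelty for the invariance condition (a) itself, which is in line with
\cite{I,TZZ}. The second formula in Theorem~\ref{converse} is a rewriting of an
identity stated in \cite{P}. Theorem~\ref{converse} is not needed for
Theorem~\ref{main}.

Besides elementary K\"ahler geometry, we use two textbook results (see
\cite{Kod}). One is the Hodge theorem for a Hermitian holomorphic vector bundle.
The other is that the Green operators of a smooth family of Laplacians with
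kernels of constant dimension depend smoothly on the parameter.

\section{Standard facts}

\paragraph{Lie derivatives.}
For a vector field $W$, let $\nabla W$ be the endomorphism
$U\mapsto\nabla_UW$. Since $\nabla$ is torsion free, every endomorphism $B$
satisfies
\begin{equation}\label{lie}
L_WB=\nabla_WB-[\nabla W,B].
\end{equation}
In particular $L_WJ=2J\dbar W$, where
$\dbar W=\frac12(\nabla W+J\circ\nabla W\circ J)$. So the space of
$\dbar$-exact forms is
\[
\cE=\{L_YJ:\ Y\text{ a smooth real vector field}\}.
\]
The derivative $\dot J_0$ of a family of complex structures is a
$\dbar$-closed $T_X$-valued $(0,1)$-form. The Hodge theorem, for the bundle
metric $e^{-f}g$, therefore gives
\begin{equation}\label{hodge}
\dot J_0\in A+\cE,\qquad \cH\perp\cE,
\end{equation}
where $A$ is the harmonic part of $\dot J_0$.

\paragraph{The soliton fields.}
Let $S=\nabla V$ be the Hessian of $f$, viewed as an endomorphism. It is
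symmetric, and it commutes with $J$ by \eqref{sol}. Hence $\nabla\xi=JS$ is skew
and commutes with $J$. By \eqref{lie},
\begin{equation}\label{hol}
L_VJ=L_\xi J=0 .
\end{equation}
The field $\xi$ is Killing and $\xi f=0$, so its flow preserves $J$, $g$ and
$\Omega$. In particular, $L_\xi$ is skew for $(\cdot,\cdot)$.

We also recall the identity
\begin{equation}\label{div}
\dv^\Omega V=\Delta f-|V|^2=-2F,\qquad\text{where }\Delta=\tr\nabla^2 .
\end{equation}
Indeed, the trace of \eqref{sol} and the contracted Bianchi identity give
$\dv\Ric=-\frac12d\Delta f$, while $\dv\nabla^2f=d\Delta f+\Ric(V,\cdot)$. So
the divergence of \eqref{sol} reads
\[
0=\tfrac12d\Delta f+\Ric(V,\cdot)=\tfrac12\,d\bigl(\Delta f+2f-|V|^2\bigr).
\]
Thus $\dv^\Omega V+2F$ is constant, and its integral against $\Omega$ is zero.

\paragraph{Symmetry of harmonic forms.}
The next lemma is known; see \cite{P2}, \cite[\S1]{TZZ} and \cite[\S3]{FSZ}. We
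include a proof by the Bochner method, which in this setting goes back to Koiso
\cite{Koi}.

\begin{lemma}\label{sym}
Every $A\in\cH$ is $g$-symmetric.
\end{lemma}

\begin{proof}
We write components of tensors in a unitary frame $(e_j)$ of $T^{1,0}_X$ and sum
over repeated indices. Put $a_{jk}=g(Ae_j,e_k)$. Since $A$ is real and
$g(Ae_j,\bar e_k)=0$, it suffices to show that $b_{jk}=a_{jk}-a_{kj}$ vanishes.

Let $D_{\bar l}=\nabla_{\bar l}-f_{\bar l}$. After complex conjugation, the
equations $\dbar A=0$ and $\dbar^{*_\Omega}A=0$ read
\[
\nabla_la_{jk}=\nabla_ja_{lk},\qquad D_{\bar l}a_{lk}=0 .
\]
Write $R_{j\bar lk\bar m}=g(R(e_j,\bar e_l)e_k,\bar e_m)$, with
$R(U,W)=[\nabla_U,\nabla_W]-\nabla_{[U,W]}$. The Ricci identity and \eqref{sol}
give
\begin{align*}
D_{\bar l}\nabla_la_{jk}=[D_{\bar l},\nabla_j]\,a_{lk}
&=(\Ric_{j\bar m}+f_{j\bar m})\,a_{mk}+R_{j\bar lk\bar m}\,a_{lm}\\
&=a_{jk}+R_{j\bar lk\bar m}\,a_{lm}.
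\end{align*}
The last term is symmetric in $j,k$, because $g$ is K\"ahler. Hence
$D_{\bar l}\nabla_lb_{jk}=b_{jk}$. Multiplying by $\overline{b_{jk}}$ and
integrating by parts gives
$-\int_X|\nabla^{1,0}b|^2\,\Omega=\int_X|b|^2\,\Omega$. So $b=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $f_t$ be the soliton potential of $g_t$. It solves
$\Delta_{g_t}f_t=2n-\operatorname{Scal}(g_t)$, so $df_t$ depends smoothly on
$t$. Let $W_t$ be either $\nabla^{g_t}f_t$ or $J_t\nabla^{g_t}f_t$, and put
$W=W_0$. By \eqref{hol}, $L_{W_t}J_t=0$ for all $t$. Differentiating at $t=0$
gives
\[
L_W\dot J_0=-L_{\dot W_0}J\in\cE .
\]
Also $L_W\cE\subset\cE$, because $L_WJ=0$ implies $L_WL_YJ=L_{[W,Y]}J$. Since
$A-\dot J_0\in\cE$, we conclude that
\begin{equation}\label{exact}
L_VA\in\cE\qquad\text{and}\qquad L_\xi A\in\cE .
\end{equation}

\medskip\noindent\emph{Proof of} (a).
By \eqref{exact}, $L_\xi L_\xi A\in\cE$. Since $L_\xi$ is skew and $A\perp\cE$,
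\[
(L_\xi A,L_\xi A)=-(A,L_\xi L_\xi A)=0 .
\]

\medskip\noindent\emph{Proof of} (b).
For any $A,B\in\cH$, Lemma~\ref{sym} gives $\langle A,B\rangle=\tr(AB)$. Lie
derivatives commute with traces, so \eqref{div} and the divergence theorem give
\begin{equation}\label{weighted}
2\int_X\langle A,B\rangle F\,\Omega=\int_XV\bigl(\tr(AB)\bigr)\,\Omega
=(L_VA,B)+(A,L_VB).
\end{equation}
Take $B=A$. The right side vanishes, since $L_VA\in\cE$ and $A\perp\cE$.

\medskip\noindent\emph{Proof of} (c).
By \eqref{lie} and $AJ=-JA$,
\begin{equation}\label{nablaxi}
\nabla_\xi A=L_\xi A+[JS,A],\qquad [JS,A]=J(SA+AS).
\end{equation}
Since $A$ is symmetric and $J$ is orthogonal,
\begin{align*}
\langle[JS,A],A\rangle&=\tr\bigl([JS,A]A\bigr)=0,\\
\langle[JS,A],JA\rangle&=\tr\bigl((SA+AS)A\bigr)=2\langle\nabla^2f,A^2\rangle .
\end{align*}
Write $u=u_1+iu_2$ with $u_1,u_2$ real, so that
$i\bar u\times_JA=u_1JA+u_2A$. When we substitute \eqref{nablaxi} into the
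definition of $\varphi_A$, the Hessian terms cancel. This leaves, for any
$A\in\cH$,
\begin{equation}\label{point}
\varphi_A(u)=-\langle L_\xi A,\;u_1JA+u_2A\rangle .
\end{equation}
For our $A$ the right side vanishes by (a). This proves Theorem~\ref{main}, and
hence Pali's theorem. \qed

\section{Proof of Theorem \ref{converse}}

The field $V^{1,0}=\frac12(V-i\xi)$ is holomorphic by \eqref{hol}. Since
$\dv^\Omega\xi=0$, equation \eqref{div} gives $-\dv^\Omega V^{1,0}=F$. As $F$ is
real, $F\in\Lambda$.

Put $T=-JL_\xi$. The flow of $\xi$ and multiplication by $J$ both preserve
$\cH$, so $T$ maps $\cH$ to itself. It is symmetric for $(\cdot,\cdot)$, being a
product of two commuting skew operators. We claim that
\begin{equation}\label{cartan}
L_VA-TA=2\dbar(AV)\qquad\text{for all }A\in\cH .
\end{equation}
This is Cartan's formula for $\dbar$, and we check it directly. Write
$\nabla''_U=\frac12(\nabla_U+J\nabla_{JU})$. By \eqref{lie} and
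\eqref{nablaxi},
\[
L_VA+JL_\xi A=2\nabla''_VA-(SA-AS)+(SA+AS)=2\nabla''_VA+2AS .
\]
The equation $\dbar A=0$ gives $(\nabla''_UA)V=(\nabla''_VA)U$, and we have
$JASJ=AS$. Therefore
\[
\dbar(AV)(U)=(\nabla''_UA)V+\tfrac12(AS+JASJ)U=(\nabla''_VA+AS)U,
\]
which proves \eqref{cartan}.

Since $\cH\perp\cE$, formula \eqref{cartan} lets us replace $L_V$ by $T$ in
\eqref{weighted}. As $T$ is symmetric, we obtain
\begin{equation}\label{toeplitz}
\int_X\langle A,B\rangle F\,\Omega=(TA,B)\qquad\text{for all }A,B\in\cH .
\end{equation}
Taking $B=A$ gives $\int_X|A|^2F\,\Omega=(L_\xi A,JA)$. Taking $B=TA$ and using
\eqref{point} gives
\[
\Phi_A(F)=-\int_X\langle TA,A\rangle F\,\Omega=-(TA,TA)
=-\int_X|L_\xi A|^2\,\Omega .
\]
So $\Phi_A=0$ implies $L_\xi A=0$. The converse follows from \eqref{point}.
\qed

\medskip\noindent\emph{Remark.}
By \eqref{point} with $u=1$, the second formula of Theorem~\ref{converse} can be
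written as
\[
\int_X|A|^2F\,\Omega
=-\int_X\bigl[\,2\langle\nabla^2f,A^2\rangle
-\langle\nabla_\xi A,JA\rangle\bigr]\,\Omega .
\]
This is the identity stated after Theorem 1 in \cite{P}.

\end{document}
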